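\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = blue, citecolor = blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\ap}{\textup{\textsc{ap}}}
\newcommand{\inte}{\operatorname{int}}
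\newcommand{\supp}{\operatorname{supp}}

\title[Concentration of QSD on Attractors]{A Short Proof that Quasi-Stationary Distributions of Small Noise Markov Chains Concentrate on Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Markov chains on a lattice of mesh $1/N$ in the positive orthant that are absorbed at the boundary and follow an ordinary differential equation (ODE) as $N\to\infty$. Budhiraja, Fraiman and Waterbury gave conditions under which the limit points of the quasi-stationary distributions (QSD) are invariant under the flow and are carried by its interior attractors, and the extinction rate is exponentially small. We give a short, self-contained proof of their theorem. The exponential rate at which the QSD decay near a point is shown to be a continuous Lyapunov function for the ODE, and this forces every recurrence class on which the rate vanishes to be attracting. The proof uses neither a large deviation principle nor the quasipotential. It also shows that every compact set disjoint from the attractors has exponentially small mass.
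\end{abstract}

\maketitle

\section{Introduction}

A population with $d$ types of individuals and size of order $N$ is often modeled by a Markov chain $X^N$ in the positive orthant, which is absorbed at the boundary when one of the types dies out. Its steady state before absorption is described by a quasi-stationary distribution (QSD) $\mu_N$. On bounded time intervals the chain is close to the solution of an ODE $\dot\varphi=G(\varphi)$, and one would like to read off from this ODE where $\mu_N$ lives when $N$ is large.

For stationary distributions, results of the form ``small noise selects attractors'' go back to Freidlin and Wentzell \cite{frewen}, Ruelle \cite{rue}, Kifer \cite{kif} and Bena\"im \cite{ben}. Faure and Schreiber \cite{fausch} extended Kifer's approach to QSD of randomly perturbed bounded maps, and Marmet \cite{marmet} treated chains that follow an ODE on a simplex. Budhiraja, Fraiman and Waterbury \cite[Theorem 2.1]{bfw} dealt with the unbounded orthant. They showed that limit points of $\{\mu_N\}$ are invariant measures supported on the interior attractors, and that under $\mu_N$ the probability of extinction in one unit of time is exponentially small in $N$.

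The purpose of this note is to prove their theorem by elementary means. Theorem \ref{thm:main} below has the same assumptions, except that tightness of $\{\mu_N\}$ is dropped. It has the same conclusions, together with an exponential bound on the mass away from the attractors. We do not revisit the application to Binomial-Poisson models in \cite[Theorem 2.2]{bfw}.

\subsection{Approach and Proof Idea}

The main difficulty is to show that a recurrence class which is not attracting receives no mass in the limit. The proofs in \cite{fausch,marmet,bfw} share one plan, which is to compare the time the chain needs to leave such a class with the time during which it behaves like a pseudo-orbit. In \cite[Sections 3--7]{bfw} this takes a uniform large deviation principle on path space for modified chains, a second notion of recurrence defined through the quasipotential, a proof that the two notions agree, exit time bounds, and an analysis of the order in which pseudo-orbits visit the classes.

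We use none of these steps, and work instead with the decay rate of the QSD themselves,
\[
W(x)=1\wedge\lim_{r\downarrow0}\,\liminf_{N\to\infty}\Big(-\frac1N\log\mu_N(B_r(x))\Big).
\]
The equation defining a QSD shows that a set has at least as much mass as the chain carries into it. Over a fixed time interval, this observation shows that $W$ is nonincreasing along orbits and positive at points that are not chain recurrent. Over a single step of the chain, it shows that $W$ is locally Lipschitz. If $W$ vanishes somewhere on a class with a dense orbit, it therefore vanishes on the whole class and is positive around it. By Lyapunov's direct method the class is attracting. We never need to compute $W$, or to know that the lower limit is a limit.

Several ingredients are borrowed. The martingale and Gr\"onwall argument in Lemma \ref{lem:lln} is standard (see \cite{benwei,darnor}). The arguments for the extinction rate, for the mass near the boundary and for invariance are essentially those of \cite{fausch,marmet,bfw}. Using the set of points reachable by pseudo-orbits as a trapping region is Conley's device \cite{con}. The idea that the scaled logarithm of a stationary law yields a Lyapunov function is familiar from Freidlin--Wentzell theory. Anderson, Craciun, Gopalkrishnan and Wiuf \cite{acgw} verify it from explicit formulas for complex balanced reaction networks and birth-death models. Mou, Qi, Shen and Yi \cite{mqsy} obtain a locally Lipschitz rate function for stationary and quasi-stationary densities in the basin of a maximal attractor. What is added here is that the three properties of $W$ above follow directly from the QSD equation and suffice for the theorem. We quote only textbook facts: Gr\"onwall's inequality, Dini's theorem, and basic results on weak convergence.

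\subsection{Organization}
Section \ref{sec:res} contains the setting and the theorem. Section \ref{sec:est} gives the finite time estimates, and Section \ref{sec:qsd} applies them to the QSD. The function $W$ is studied in Section \ref{sec:W}, and Section \ref{sec:proof} concludes the proof.

\subsection{Notation}
Write $\Delta\doteq[0,\infty)^d$, $\Delta^o\doteq(0,\infty)^d$ and $\partial\Delta\doteq\Delta\setminus\Delta^o$. The intersections of $\Delta$ and $\Delta^o$ with $\frac1N\Z^d$ are $\Delta_N$ and $\Delta_N^o$. Open Euclidean balls are written $B_r(x)$, and $\cln^\delta(A)\doteq\bigcup_{x\in A}B_\delta(x)$. The set $\clp(S)$ of probability measures on $S$ carries the weak topology. Measures on subsets of $\R^d$ are also regarded as measures on $\R^d$. A sequence $\{a_N\}$ is \emph{exponentially small} if there is a $c>0$ such that $a_N\le e^{-cN}$ for all large $N$.

\section{Statement of results}\label{sec:res}

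\subsection{The model}
For each $N\in\N$, let $\{X_k^N\}_{k\ge0}$ be a Markov chain on $\Delta_N$ for which $\partial\Delta$ is absorbing. Given $X_k^N=x$, the scaled increment $N(X^N_{k+1}-X^N_k)$ has a law $\theta^N(\cdot|x)$ on $\Z^d$. We write $\PP_\nu$, $\EE_\nu$ when the initial law is $\nu$, and $\PP_x$, $\EE_x$ when $\nu=\delta_x$. The process $\hat X^N$ is defined by $\hat X^N(k/N)\doteq X^N_k$ and linear interpolation.

\begin{defn}\label{def:qsd}
A \emph{QSD} for $X^N$ is a $\mu_N\in\clp(\Delta_N^o)$ such that $\PP_{\mu_N}(X^N_k\in\cdot\mid X_k^N\in\Delta^o)=\mu_N$ for all $k\in\N$.
\end{defn}

\subsection{Definitions and Assumptions}
The assumptions are those of \cite{bfw}, with the same numbering.

\begin{assumption}\label{assu:LLN}
There is a Lipschitz vector field $G:\Delta\to\R^d$, with solution maps $\varphi_t:\Delta\to\Delta$, $t\ge 0$, for the ODE $\dot\varphi=G(\varphi)$, such that the following holds. Whenever $x_N\in\Delta_N$, $x_N\to x$ and $T,\eps>0$,
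\[
\lim_{N\to\infty}\PP_{x_N}\Big(\sup_{0\le t\le T}\|\hat X^N(t)-\varphi_t(x)\|>\eps\Big)=0.
\]
\end{assumption}

A measure $\mu\in\clp(\Delta)$ is \emph{$\{\varphi_t\}$-invariant} if $\mu\circ\varphi_t^{-1}=\mu$ for all $t>0$. The limit set of a point $x$ is $\omega(x)\doteq\bigcap_{T>0}\overline{\{\varphi_t(x):t\ge T\}}$.

\begin{defn}
Let $\delta,T>0$. A $(\delta,T)$ \emph{absorption preserving pseudo-orbit} (\ap--pseudo-orbit) from $x$ to $y$ is a sequence $\xi_0=x,\xi_1,\dots,\xi_n=y$ in $\Delta$, with $n\ge2$, that stays in $\partial\Delta$ once it gets there and satisfies, for some $T_1,\dots,T_{n-1}\ge T$,
\[
\|\xi_1-\xi_0\|<\delta,\qquad \|\xi_{j+1}-\varphi_{T_j}(\xi_j)\|<\delta\quad(1\le j<n).
\]
Write $x<_{\ap}y$ if such a sequence exists for every $\delta$ and $T$. A point with $x<_{\ap}x$ is \emph{\ap--chain recurrent}, and its \emph{\ap--basic class} is $\{y: x<_{\ap}y \text{ and } y<_{\ap}x\}$. A class $K$ is an \emph{\ap--quasiattractor} if it contains every \ap--chain recurrent $y$ such that $x<_{\ap}y$ for some $x\in K$.
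\end{defn}

Let $\clr^*$ be the set of \ap--chain recurrent points in $\Delta^o$. No \ap--pseudo-orbit leads from $\partial\Delta$ to $\Delta^o$, so $\clr^*$ is the disjoint union of the classes contained in $\Delta^o$.

\begin{assumption}\label{assu:flow}\leavevmode
\begin{enumerate}[(a)]
\item Only finitely many \ap--basic classes $K_1,\dots,K_v$ lie in $\Delta^o$, and they are closed. The \ap--quasiattractors among them are $K_1,\dots,K_l$.
\item Each $K_i$ has a point $x_i$ for which all the sets $\{\varphi_t(x_i):t\ge T\}$, $T>0$, are dense in $K_i$.
\item There are $\eps_0,m>0$ such that $G_j(x)>mx_j$ for all $j\le d$ and all $x\in\Delta^o$ with $x_j\le\eps_0$.
\item $\lim_{\delta\to0}\sup\{G_j(x):x\in\Delta,\ x_j\le\delta\}=0$ for all $j\le d$.
\item There are $\kappa>0$ and $M>1$ such that $\lan x,G(x)\ran\le-\kappa\|x\|^2$ on $\{x\in\Delta:\|x\|\ge M\}$.
\end{enumerate}
\end{assumption}

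\begin{assumption}\label{assu:mgf}\leavevmode
\begin{enumerate}[(a)]
\item The functions $H^N(x,\zeta)\doteq\log\int e^{\lan\zeta,y\ran}\theta^N(dy|x)$ are finite on $\Delta^o_N\times\R^d$.
\item There are laws $\theta(\cdot|x)\in\clp(\R^d)$, $x\in\Delta^o$, such that:
\begin{enumerate}[(i)]
\item the support of each $\theta(\cdot|x)$ has convex hull $\R^d$;
\item $\theta(\cdot|x)$ is weakly continuous in $x$;
\item with $H(x,\zeta)\doteq\log\int e^{\lan\zeta,y\ran}\theta(dy|x)$, for each $\zeta\in\R^d$ and compact $C\subset\Delta^o$,
\[
\sup_{x\in C}H(x,\zeta)<\infty,\qquad \lim_{N\to\infty}\,\sup_{x\in C\cap\Delta_N}|H^N(x,\zeta)-H(x,\zeta)|=0.
\]
\end{enumerate}
\end{enumerate}
\end{assumption}

In \cite{bfw} condition (iii) is imposed for convex compact sets with nonempty interior. This is equivalent, since every compact subset of $\Delta^o$ lies in a closed box in $\Delta^o$.

\begin{assumption}\label{assu:bdr}\leavevmode
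\begin{enumerate}[(a)]
\item For each $N$, the chain can reach any state of $\Delta_N^o$ from any other with positive probability.
\item Given $\gamma>0$ and $T\in\N$, some open neighborhood $U_\gamma$ of $\partial\Delta$ in $\Delta$ satisfies
\[
\liminf_{N\to\infty}\,\inf_{x\in U_\gamma\cap\Delta_N}\frac1N\log\PP_x(\hat X^N(T)\in\partial\Delta)\ge-\gamma.
\]
\end{enumerate}
\end{assumption}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{assu:LLN}--\ref{assu:bdr} hold, and for each $N$ let $\mu_N$ be a QSD for $X^N$. Put
\[
\cla\doteq\bigcup_{i=1}^lK_i,\qquad \la_N\doteq[\PP_{\mu_N}(X_1^N\in\Delta^o)]^N.
\]
\begin{enumerate}[(a)]
\item For some $c>0$, we have $\la_N\ge1-e^{-cN}$ for all large $N$.
\item For every compact $C\subset\Delta\setminus\cla$, the mass $\mu_N(C)$ is exponentially small.
\item Every limit point $\mu$ of $\{\mu_N\}$ in $\clp(\Delta)$ is $\{\varphi_t\}$-invariant, and $\supp(\mu)\subset\cla$.
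\end{enumerate}
\end{theorem}

\begin{remark}
Convergence in $\clp(\Delta^o)$ implies convergence in $\clp(\Delta)$, so parts (a) and (c) contain \cite[Theorem 2.1]{bfw}. That theorem also supposes that $\{\mu_N\}$ is relatively compact and that $l<v$. We need neither condition, and we do not use Assumption \ref{assu:flow}(d).
\end{remark}

The hypotheses of Theorem \ref{thm:main} are in force from now on.

\section{Finite Time Estimates}\label{sec:est}

The three lemmas in this section do not involve the QSD. The first reduces everything to compact sets. Call a compact set $D\subset\Delta^o$ a \emph{trap} if $\varphi_t(D)\subset\inte D$ for all $t>0$. Since $\varphi_T(D)$ is compact, a trap satisfies, for each $T>0$,
\begin{equation}\label{eq:trap}
\cln^\delta(\varphi_T(D))\subset D\quad\text{for all small }\delta>0.
\end{equation}

\begin{lemma}\label{lem:trap}
Every compact subset of $\Delta^o$ lies in the interior of a trap. For every $x\in\Delta^o$, the set $\omega(x)$ is a nonempty compact subset of $\clr^*$.
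\end{lemma}

\begin{proof}
For $0<a\le\eps_0\wedge M^{-1}$, let $D_a\doteq\{x:\min_jx_j\ge a,\ \|x\|\le1/a\}$. The interiors of these sets increase to $\Delta^o$ as $a\downarrow0$. Along an orbit in $D_a$, a coordinate equal to $a$ has positive derivative by Assumption \ref{assu:flow}(c), and a norm equal to $1/a$ has negative derivative by Assumption \ref{assu:flow}(e). So an orbit starting in $D_a$ is in $\inte D_a$ for small $t>0$, and there can be no first later time at which it hits the boundary. Thus $D_a$ is a trap.

It follows that $\omega(x)$ is a nonempty compact subset of $\Delta^o$. Given $z\in\omega(x)$ and $\delta,T>0$, choose $s$ and $t\ge s+T$ with $\varphi_s(x),\varphi_t(x)\in B_\delta(z)$. Then $(z,\varphi_s(x),z)$ is a $(\delta,T)$ \ap--pseudo-orbit. Hence $z\in\clr^*$.
\end{proof}

The second lemma provides finitely many steps with which the chain can move in any direction.

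\begin{lemma}\label{lem:steps}\leavevmode
\begin{enumerate}[(a)]
\item The mean $b(x)\doteq\int y\,\theta(dy|x)$ is continuous on $\Delta^o$.
\item For each $z\in\Delta^o$ there are a ball $B_\rho(z)\subset\Delta^o$, a $p\in(0,1)$, and a finite set $Q\subset\Z^d$ whose convex hull contains the closed unit ball, such that for all large $N$,
\[
\theta^N(\{q\}|x)\ge p\quad\text{for all }q\in Q\text{ and }x\in B_\rho(z)\cap\Delta_N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption \ref{assu:mgf}(b)(iii), the functions $y$ and $e^{\lan\zeta,y\ran}$ are uniformly integrable under $\theta(\cdot|x)$ as $x$ ranges over a compact set. Weak continuity of $\theta$ then shows that $b$ and $H(\cdot,\zeta)$ are continuous. In particular (a) holds.

Let $N_k\to\infty$ and $z_k\to z$ with $z_k\in\Delta^o_{N_k}$. By Assumption \ref{assu:mgf}(b)(iii) and the continuity just proved, $H^{N_k}(z_k,\zeta)\to H(z,\zeta)$ for all $\zeta$. Pointwise convergence of everywhere finite moment generating functions implies weak convergence (\cite{cur} and the Cram\'er--Wold device), so $\theta^{N_k}(\cdot|z_k)\to\theta(\cdot|z)$. Hence $\theta(\cdot|z)$ is carried by $\Z^d$, and along every such sequence
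\begin{equation}\label{eq:atoms}
\theta^{N_k}(\{q\}|z_k)\to\theta(\{q\}|z),\qquad q\in\Z^d.
\end{equation}
By Assumption \ref{assu:mgf}(b)(i), each vertex of $[-1,1]^d$ is a convex combination of finitely many atoms of $\theta(\cdot|z)$. Let $Q$ consist of these atoms, and let $p\doteq\frac12\min_{q\in Q}\theta(\{q\}|z)$. If (b) failed for every small $\rho$, we would obtain a sequence violating \eqref{eq:atoms}.
\end{proof}

The third lemma puts an exponential rate on the law of large numbers. Its proof includes the identity $b=G$, which is not among the assumptions.

\begin{lemma}\label{lem:lln}
For every compact $C\subset\Delta^o$ and $\delta,T>0$, the following sequence is exponentially small:
\[
\sup_{x\in C\cap\Delta_N}\PP_x\big(\|X^N_{\lfloor NT\rfloor}-\varphi_T(x)\|\ge\delta\big).
\]
\end{lemma}

\begin{proof}
Let $D$ be a trap with $C\subset\inte D$, let $\sigma\doteq\inf\{k:X_k^N\notin D\}$, and put
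\[
Y_k\doteq X^N_{k\wedge\sigma}-X^N_0-\frac1N\sum_{j<k\wedge\sigma}b(X_j^N).
\]

\emph{Step 1: a Chernoff bound.} Let $u$ be one of the $2d$ signed coordinate vectors, and let $s\in(0,1]$. The inequality $e^{s\alpha}\le1+s\alpha+s^2(e^{\alpha}+e^{-\alpha})$, $\alpha\in\R$, gives
\[
H(x,su)\le e^{H(x,su)}-1\le s\lan u,b(x)\ran+s^2\big(e^{H(x,u)}+e^{H(x,-u)}\big).
\]
By Assumption \ref{assu:mgf}(b)(iii), there is thus a $\Gamma\in(0,\infty)$, depending only on $D$, such that for each fixed $s$ and all large $N$,
\[
H^N(x,su)\le s\lan u,b(x)\ran+\Gamma s^2,\qquad x\in D\cap\Delta_N.
\]
Successive conditioning gives $\EE_xe^{sN\lan u,Y_k\ran}\le e^{k\Gamma s^2}$. Given $\eps>0$, take $s\doteq1\wedge\frac{\eps}{2\Gamma T}$. Markov's inequality yields $\PP_x(\lan u,Y_k\ran\ge\eps)\le e^{-Ns\eps/2}$ for $k\le NT$. A union bound over $u$ and $k$ now shows that, for all $\eps,T>0$,
\begin{equation}\label{eq:chernoff}
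\sup_{x\in D\cap\Delta_N}\PP_x\Big(\max_{k\le NT}\|Y_k\|\ge\eps\Big)\quad\text{is exponentially small.}
\end{equation}

\emph{Step 2: $b=G$.} Let $x\in\inte D$ and start the chains at points $x_N\to x$. The orbit of $x$ stays in $\inte D$ and $b$ is continuous. By Assumption \ref{assu:LLN}, for each $t>0$ the variable $Y_{\lfloor Nt\rfloor}$ therefore converges in probability to
\[
\varphi_t(x)-x-\int_0^tb(\varphi_s(x))\,ds.
\]
This limit is zero by \eqref{eq:chernoff}. Differentiating at $t=0$ gives $G(x)=b(x)$. As $D$ can be taken arbitrarily large, $b=G$ on $\Delta^o$.

\emph{Step 3: Gr\"onwall's inequality.} Decrease $\delta$ so that $B_\delta(\varphi_t(x))\subset D$ for all $x\in C$ and $t\le T$. Let $L$ be a Lipschitz constant of $G$, let $g\doteq\max_D\|G\|$, and take $\eps\doteq\delta e^{-LT}/4$. Start the chain at $x\in C\cap\Delta_N$ and put $a_k\doteq\|X_k^N-\varphi_{k/N}(x)\|$. For $k\le NT$, the point $\varphi_{k/N}(x)$ is within $TLg/N$ of $x+\frac1N\sum_{j<k}G(\varphi_{j/N}(x))$. So for large $N$, on the event $\{\max_{k\le NT}\|Y_k\|<\eps\}$,
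\[
a_k\le2\eps+\frac LN\sum_{j<k}a_j,\qquad k\le\sigma\wedge NT.
\]
Hence $a_k\le2\eps e^{LT}=\delta/2$ for these $k$. In particular $X_k^N\in D$ for these $k$, which forces $\sigma>NT$. Thus $\|X^N_{\lfloor NT\rfloor}-\varphi_T(x)\|\le\delta/2+g/N<\delta$ on this event, and \eqref{eq:chernoff} finishes the proof.
\end{proof}

\section{Asymptotic Behavior of QSD}\label{sec:qsd}

Since $\partial\Delta$ is absorbing, Definition \ref{def:qsd} and induction on $k$ give
\begin{equation}\label{eq:qsd}
\PP_{\mu_N}(X_k^N\in A)=\la_N^{k/N}\mu_N(A)\le\mu_N(A),\qquad A\subset\Delta^o,\ k\ge0.
\end{equation}
Together with Lemma \ref{lem:lln}, this says that the flow transports mass with exponentially small relative loss.

\begin{lemma}\label{lem:transport}
For every compact $C\subset\Delta^o$ and $\delta,T>0$, there is a $c>0$ such that for all large $N$ and all $A\subset C$,
\[
(1-e^{-cN})\,\mu_N(A)\le\la_N^{\lfloor NT\rfloor/N}\mu_N\big(\cln^\delta(\varphi_T(A))\big)\le\mu_N\big(\cln^\delta(\varphi_T(A))\big).
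\]
\end{lemma}

\begin{proof}
We may decrease $\delta$ so that $\cln^\delta(\varphi_T(C))\subset\Delta^o$. By Lemma \ref{lem:lln}, the chain started anywhere in $A\cap\Delta_N$ lies in $\cln^\delta(\varphi_T(A))$ at step $\lfloor NT\rfloor$ with probability at least $1-e^{-cN}$. Apply \eqref{eq:qsd} to the latter set.
\end{proof}

Two choices of $A$ now give all the exponential bounds, apart from those near the classes.

\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}[(a)]
\item The sequence $1-\la_N$ is exponentially small.
\item For some open neighborhood $U$ of $\partial\Delta$ in $\Delta$, the mass $\mu_N(U)$ is exponentially small.
\item For each $x\in\Delta^o\setminus\clr^*$ there is a $\delta>0$ such that $\mu_N(B_\delta(x))$ is exponentially small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be a nonempty trap. Lemma \ref{lem:transport} with $A=D$ and $T=1$, together with \eqref{eq:trap}, gives $(1-e^{-cN})\mu_N(D)\le\la_N\mu_N(D)$ for large $N$. By \eqref{eq:qsd} and Assumption \ref{assu:bdr}(a), $\mu_N$ charges every point of $\Delta_N^o$. So $\mu_N(D)>0$ for large $N$, and $\la_N\ge1-e^{-cN}$.

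(b) With this $c$, let $U$ be given by Assumption \ref{assu:bdr}(b) for $\gamma=c/3$ and $T=1$. For large $N$,
\[
e^{-cN/2}\mu_N(U)\le\PP_{\mu_N}(X^N_N\in\partial\Delta)=1-\la_N\le e^{-cN}.
\]

(c) Choose $\delta,T>0$ for which no $(2\delta,T)$ \ap--pseudo-orbit leads from $x$ to $x$, and a trap $D$ with $x\in\inte D$. Write $B\doteq B_\delta(x)$ and $\Phi(S)\doteq\cln^\delta(\varphi_T(S))$. By \eqref{eq:trap} we may decrease $\delta$ so that $B\subset D$ and $\Phi(D)\subset D$. Let
\[
A\doteq\bigcup_{n\ge0}\Phi^n(B)\subset D,\qquad\text{so that}\qquad\Phi(A)=\bigcup_{n\ge1}\Phi^n(B)\subset A.
\]
If $\Phi^n(B)$ met $B$ for some $n\ge1$, there would be $\xi_1,\dots,\xi_{n+1}\in D$ with $\xi_1,\xi_{n+1}\in B$ and $\|\xi_{j+1}-\varphi_T(\xi_j)\|<\delta$ for $1\le j\le n$. Then $(x,\xi_1,\dots,\xi_n,x)$ would be a $(2\delta,T)$ \ap--pseudo-orbit. Hence $\Phi(A)\subset A\setminus B$. By Lemma \ref{lem:transport}, for some $c'>0$ and all large $N$,
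\[
(1-e^{-c'N})\mu_N(A)\le\mu_N(A)-\mu_N(B),
\]
and so $\mu_N(B)\le e^{-c'N}$.
\end{proof}

\section{Decay Rate and Chain-recurrence}\label{sec:W}

For $x\in\Delta^o$ and $r>0$, define
\[
W_r(x)\doteq\liminf_{N\to\infty}\Big(-\frac1N\log\mu_N(B_r(x))\Big)\in[0,\infty],\qquad W(x)\doteq1\wedge\lim_{r\downarrow0}W_r(x).
\]
The limit in $r$ exists by monotonicity, and the truncation only serves to keep $W$ finite. Note that $W(x)>0$ if and only if some ball around $x$ has exponentially small mass.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}[(a)]
\item $W>0$ on $\Delta^o\setminus\clr^*$.
\item $W(\varphi_T(x))\le W(x)$ for all $x\in\Delta^o$ and $T>0$.
\item $W$ is locally Lipschitz on $\Delta^o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates Lemma \ref{lem:small}(c).

(b) Given $r>0$, choose $\delta>0$ with $\overline{B_\delta(x)}\subset\Delta^o$ and $\cln^\delta(\varphi_T(B_\delta(x)))\subset B_r(\varphi_T(x))$. By Lemma \ref{lem:transport}, $\mu_N(B_r(\varphi_T(x)))\ge\frac12\mu_N(B_\delta(x))$ for large $N$. Thus $1\wedge W_r(\varphi_T(x))\le1\wedge W_\delta(x)\le W(x)$. Let $r\downarrow0$.

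(c) Fix $z\in\Delta^o$, take $\rho,p,Q$ from Lemma \ref{lem:steps}(b), and let $R\doteq\max_{q\in Q}\|q\|\ge1$. For large $N$, \eqref{eq:qsd} with $k=1$ gives
\begin{equation}\label{eq:harnack}
\mu_N(\{w+q/N\})\ge p\,\mu_N(\{w\})\quad\text{whenever }q\in Q\text{ and }w,\,w+q/N\in B_\rho(z)\cap\Delta_N.
\end{equation}
Let $x,y\in B_{\rho/(4R)}(z)$ and $0<r<\rho/4$. By the choice of $Q$, we can write $y-x=\sum_{q\in Q}t_qq$ with $t_q\ge0$ and $\sum_qt_q=\|y-x\|$. From any $w\in B_r(x)\cap\Delta_N$, make the step $q/N$ exactly $\lfloor Nt_q\rfloor$ times for each $q\in Q$, in any order. This path has at most $N\|y-x\|$ steps. It starts in $B_{\rho/2}(z)$ and has length at most $R\|y-x\|<\rho/2$, so it stays in $B_\rho(z)$. Its total displacement $h_N$ does not depend on $w$, and $h_N\to y-x$. Applying \eqref{eq:harnack} along the path and summing over $w$, we get for large $N$
\[
\mu_N(B_{2r}(y))\ge\mu_N(B_r(x)+h_N)\ge p^{N\|y-x\|}\mu_N(B_r(x)).
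\]
Hence $W_{2r}(y)\le W_r(x)+\|y-x\|\log(1/p)$. Letting $r\downarrow0$ and then exchanging $x$ and $y$, we obtain $|W(y)-W(x)|\le\|y-x\|\log(1/p)$.
\end{proof}

The next lemma excludes the classes that are not attracting. Its proof is deterministic, and it uses $W$ only through Lemma \ref{lem:W}.

\begin{lemma}\label{lem:lyap}
If $W$ vanishes at some point of $K_i$, then $K_i$ is an \ap--quasiattractor.
\end{lemma}

\begin{proof}
For $y\in\Delta^o$, the function $t\mapsto W(\varphi_t(y))$ is nonincreasing, so by continuity of $W$,
\begin{equation}\label{eq:omega}
W(z)=\lim_{t\to\infty}W(\varphi_t(y))\quad\text{for all }z\in\omega(y).
\end{equation}
By Assumption \ref{assu:flow}(a,b), each $K_j$ is a closed subset of $\omega(x_j)$. Hence each $K_j$ is compact and $W$ is constant on it. In particular $W=0$ on $K\doteq K_i$.

As there are finitely many classes, $K$ has a compact neighborhood $C\subset\Delta^o$ with $C\cap\clr^*=K$. By Lemma \ref{lem:W}(a), $W>0$ on $C\setminus K$. Choose $0<a<\min_{\partial C}W$ and let
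\[
V\doteq\{y\in C:W(y)\le a\},
\]
which is again a compact neighborhood of $K$. Along the orbit of any $y\in V$ we have $W\le a$. So this orbit never meets $\partial C$, and it stays in $V$. Lemma \ref{lem:trap} gives $\emptyset\ne\omega(y)\subset V\cap\clr^*=K$, and \eqref{eq:omega} then shows that $W(\varphi_t(y))\downarrow0$. By Dini's theorem this convergence is uniform in $y\in V$.

Let $\delta>0$ be so small that $\cln^{2\delta}(K)\subset V$. On the compact set $V\setminus\cln^\delta(K)$ the function $W$ is bounded away from zero. Hence there is a $T>0$ with
\[
\varphi_t(V)\subset\cln^\delta(K)\quad\text{for all }t\ge T.
\]
By induction, all points of a $(\delta,T)$ \ap--pseudo-orbit starting in $K$ lie in $\cln^{2\delta}(K)$. So if $x\in K$ and $x<_{\ap}y$, then $y\in\cln^{2\delta}(K)$ for every small $\delta$, that is, $y\in K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

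Part (a) is Lemma \ref{lem:small}(a).

By Lemmas \ref{lem:W}(a) and \ref{lem:lyap}, $W>0$ on $\Delta^o\setminus\cla$. Together with Lemma \ref{lem:small}(b), this shows that every point of $\Delta\setminus\cla$ has an open neighborhood $O$ in $\Delta$ for which $\mu_N(O)$ is exponentially small. A compact subset of $\Delta\setminus\cla$ is covered by finitely many such sets, which proves (b).

For (c), let $\mu_N\to\mu$ in $\clp(\Delta)$ along a subsequence, and take all limits along it. Each $O$ above satisfies $\mu(O)\le\liminf\mu_N(O)=0$, so $\supp(\mu)\subset\cla$. In particular $\mu_N(C)\to1$, where $C\subset\Delta^o$ is a compact neighborhood of $\cla$. Let $t>0$ and let $f:\Delta\to\R$ be bounded and Lipschitz. By \eqref{eq:qsd} and part (a),
\[
\Big|\EE_{\mu_N}f(X^N_{\lfloor Nt\rfloor})-\int f\,d\mu_N\Big|\le2(1-\la_N^t)\sup|f|\to0.
\]
By Lemma \ref{lem:lln} applied to $C$, the difference $X^N_{\lfloor Nt\rfloor}-\varphi_t(X^N_0)$ tends to zero in probability under $\PP_{\mu_N}$. Therefore
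\[
\Big|\EE_{\mu_N}f(X^N_{\lfloor Nt\rfloor})-\int f\circ\varphi_t\,d\mu_N\Big|\to0.
\]
Both $f$ and $f\circ\varphi_t$ are bounded and continuous, so $\int f\,d\mu=\int f\circ\varphi_t\,d\mu$. Bounded Lipschitz functions determine a probability measure, and thus $\mu\circ\varphi_t^{-1}=\mu$. \hfill\qed

\end{document}
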